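\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,bbm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\NN}{\mathbbm{N}}
\newcommand{\ZZ}{\mathbbm{Z}}
\newcommand{\QQ}{\mathbbm{Q}}
\newcommand{\RR}{\mathbbm{R}}
\newcommand{\CC}{\mathbbm{C}}
\newcommand{\PP}{\mathbbm{P}}
\newcommand{\Unit}{\mathbbm{1}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cone}{\mathcal{C}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\Herm}{\mathrm{H}}
\newcommand{\Ent}{\mathrm{S}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dupr}[2]{\langle\,#1\,,\,#2\,\rangle}
\newcommand{\skal}[2]{\langle\,#1\,|\,#2\,\rangle}

\newtheorem{lemma}{Lemma}[section]
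\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{equilibrium}{Positivity in Equilibrium}
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}

\title{Equilibrium States on the Weyl Algebra:\\A Positivstellensatz without Denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Weyl algebra has many linear functionals that are positive on Hermitian squares but not positive for the operator order. We show that this defect disappears in equilibrium. Consider a polynomial Hamiltonian with elliptic on-site part and an interaction of sufficiently lower order, either for finitely many degrees of freedom or on an infinite lattice. At every temperature $T\ge 0$, the translation invariant algebraic states that satisfy the energy--entropy balance inequalities on polynomials are precisely the moment functionals of the genuine equilibrium states. This yields a Positivstellensatz without denominators for an algebra of unbounded operators, valid also for infinitely many degrees of freedom. It also proves that the semidefinite bootstrap for ground states and thermal states converges for bosonic lattice systems, including lattice $\phi^4$ theory and the Bose--Hubbard model in every dimension and at every coupling.
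\end{abstract}

\tableofcontents

\section{Introduction}

A Hermitian element of the Weyl algebra can be called positive for two reasons: because it is a sum of Hermitian squares, or because it is a positive operator in the Schr\"odinger representation. The first property can be tested by semidefinite programming, the second is the one that matters in physics, and they differ already for one degree of freedom \cite{woronowicz}. Dually, there are algebraic states, i.e.\ normalized functionals that are positive on Hermitian squares, which do not come from any density operator. Schmitt and Sch\"otz \cite{SS1} have shown that the choice of order cannot be ignored in symmetry reduction, and they asked for algebraic descriptions of the correct order in non-commutative examples. In \cite{SS2} they found one for the reduction of the Weyl algebra to $\CC\PP^n$. It implies that, on the $\mathrm{U}(1)$-invariant elements, every algebraic eigenstate of the harmonic oscillator is automatically positive.

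For the Weyl algebra itself, the known description is Schm\"udgen's strict Positivstellensatz \cite{schmuedgen:weyl}, which turns a strictly positive elliptic element into a sum of squares by means of denominators. These cannot simply be omitted: the lower bounds for a bosonic Hamiltonian that one obtains from plain sums of squares do not improve with the degree \cite{paradox}. Moreover, the denominators are polynomials in the total number operator, so they have no meaning for infinitely many degrees of freedom.

In this article we replace denominators by the conditions that characterize equilibrium. For a Hamiltonian $H$ and a temperature $T\ge 0$, these are the energy--entropy balance inequalities
\begin{equation}\label{eq:eeb}
 \dupr{\omega}{b^*[H,b]}\ \ge\ T\,\dupr{\omega}{b^*b}\log\frac{\dupr{\omega}{b^*b}}{\dupr{\omega}{bb^*}}\,,
\end{equation}
see \cite{sewell,fannes.verbeure,BKR} for their classical theory. At $T=0$ they are a quantum analogue of the gradient equations that Nie, Demmel, and Sturmfels \cite{NDS} added to commutative sums of squares. Fawzi, Fawzi, and Scalet \cite{FFS} and, for $T=0$, Ara\'ujo et al.\ \cite{araujo} turned them into convergent hierarchies of convex programs for quantum spin systems. Both convergence proofs need bounded operators.

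The same constraints are used with much numerical success for bosons \cite{cho,lin.zheng}, as part of the bootstrap approach to quantum mechanics \cite{HHK}. There the lack of an Archimedean condition is the main obstacle to a convergence proof, as discussed in \cite{keren}. The closest result that we know of is due to Zhou and Keren \cite{zhou.keren}, who prove convergence of a different hierarchy for a class of Schr\"odinger operators. That hierarchy prescribes an eigenvalue of $H$, so it applies neither to thermal states nor to infinite systems. To our knowledge, no convergence result was available for \eqref{eq:eeb} on the Weyl algebra, even for one anharmonic oscillator.

Our main result concerns translation invariant polynomial Hamiltonians on $\ZZ^\nu$ with elliptic on-site part and an interaction of lower order, as specified in Section~\ref{sec:hamiltonians}. The case $\nu=0$ is that of an arbitrary elliptic element of the Weyl algebra of $\RR^d$.

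\begin{equilibrium}
For every $T\ge 0$, a translation invariant algebraic state satisfies \eqref{eq:eeb} for all polynomials $b$ if and only if it is the moment functional of a locally normal state that minimizes the free energy per site. In particular, it is positive for the operator order. Every polynomial that is bounded below by a positive constant in these states is a finite sum of Hermitian squares and of terms expressing translation invariance, stationarity, and \eqref{eq:eeb}.
\end{equilibrium}

The precise statements are Theorems~\ref{theorem:main} and~\ref{theorem:positivstellensatz}. There is no smallness assumption on the interaction and no assumption of uniqueness, a spectral gap, or decay of correlations. The Hamiltonian need not be a sum of squares, and no growth condition is imposed on the functionals.

The new ingredient is an a priori estimate, proved in Section~\ref{sec:cone}. It shows that the equilibrium conditions alone bound every moment, and that the moments grow slowly enough to produce analytic vectors. Its proof is a maximum principle for words, in which the virial theorem is combined with a double commutator inequality of Bogoliubov type. The passage from powers of an elliptic operator to analytic vectors is in the spirit of Nelson \cite{nelson}. In Section~\ref{sec:positivity} we identify the resulting states, adapting variational arguments known for spin systems \cite{sewell,fannes.verbeure,BKR}. Section~\ref{sec:positivstellensatz} contains the Positivstellensatz and the convergence of the bootstrap.

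Section~\ref{sec:examples} discusses three examples: the operator order on the Weyl algebra and its $\mathrm{U}(1)$-reductions of arbitrary signature, lattice field theories, and a counterexample without ellipticity. Our certificates differ from those in Artin's theorem, and we do not settle whether every positive element of the Weyl algebra is a sum of Hermitian squares in the skew field of fractions, cf.\ \cite[Sec.~4.1]{schmuedgen:survey}. We also give no rates of convergence.

\section{Notation and Preliminaries}\label{sec:preliminaries}

We use the terminology of \cite{SS1}. For a $^*$-algebra $\mathcal A$, the space of Hermitian elements is $\mathcal A_\Herm$, the value of a linear functional is written as $\dupr{\omega}{a}$, and $\RE a\coloneqq(a+a^*)/2$. Inner products $\skal{\cdot}{\cdot}$ are linear in the second argument.

\subsection{The Weyl Algebra of a Lattice}

Fix $d\in\NN$ and $\nu\in\NN_0$, with $\ZZ^0$ consisting of the single site $0$. For finite $\Omega\subseteq\ZZ^\nu$, let $\W_\Omega$ be the $^*$-algebra of operators on the Schwartz space $\mathscr S(\RR^{d|\Omega|})$ generated by the positions $q_{x,j}$ and momenta $p_{x,j}$ with $x\in\Omega$ and $j\in\{1,\dots,d\}$. The union $\W$ of all $\W_\Omega$ carries the operator order and the translation automorphisms $\tau_x$, $x\in\ZZ^\nu$. The $2d$ generators at the site $x$ are also denoted by $z_{x,a}$, with $z_a\coloneqq z_{0,a}$, and $z_{\bar a}$ is the variable conjugate to $z_a$.

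We assign to $z_{x,a}$ a rational \emph{weight} $w_a\in{]0,1[}$ such that $w_a+w_{\bar a}=1$, and we fix $w_*>0$ with $w_a\in w_*\NN$ for all $a$. Let $\W^{\le r}$ be the span of the products of generators of total weight at most $r$. Then
\begin{equation}
 \big[\W^{\le r},\W^{\le r'}\big]\subseteq\W^{\le r+r'-1},
\end{equation}
and the associated graded algebra is a commutative polynomial algebra. The class of an element of $\W^{\le r}$ in degree $r$ is its \emph{symbol} of weight $r$. If the symbol vanishes, then the element lies in $\W^{\le r-w_*}$.

\subsection{Algebraic States and Smooth States}

An \emph{algebraic state} on $\W$ is a Hermitian linear functional $\omega$ with $\dupr{\omega}{\Unit}=1$ and $\dupr{\omega}{b^*b}\ge0$ for all $b$. It is a \emph{state} if it is positive for the operator order.

Let $\Kern_\Omega$ be the algebra of operators on $\mathrm L^2(\RR^{d|\Omega|})$ whose integral kernel is a Schwartz function. A density operator lies in $\Kern_\Omega$ if and only if all its moments are finite, and then its eigenvectors to non-zero eigenvalues are Schwartz functions. A \emph{smooth state} is a family $\rho=(\rho_\Omega)$ of density operators $\rho_\Omega\in\Kern_\Omega$ that is compatible with partial traces. Its \emph{moment functional} $\dupr{\omega_\rho}{a}\coloneqq\tr(\rho_\Omega a)$ is a state on $\W$. The same formula defines $\omega_\rho$ on products of polynomials with elements of the algebras $\Kern_\Omega$. When convenient, we write $\rho_\Omega$ as the partial trace of a unit vector $\psi\in\mathrm L^2(\RR^{d|\Omega|})\otimes\ell^2$, which then lies in the domain of every polynomial.

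The entropy $\Ent(\varrho)\coloneqq-\tr\varrho\log\varrho$ is finite and continuous on every set of density operators on which the expectation of the number operator is bounded. It is concave and subadditive and satisfies the Araki--Lieb triangle inequality; see \cite{wehrl} for these facts. For a translation invariant smooth state, the entropy per site $\overline\Ent(\rho)\coloneqq\lim_n\Ent(\rho_{\Omega_n})/|\Omega_n|$ along the cubes $\Omega_n\coloneqq\{0,\dots,n-1\}^\nu$ exists and is finite.

\subsection{Elliptic Hamiltonians}\label{sec:hamiltonians}

We make the following assumptions in Sections~\ref{sec:preliminaries}--\ref{sec:positivstellensatz}:
\begin{itemize}
 \item The element $h\in(\W_{\{0\}})_\Herm$ is \emph{elliptic} of weight $m>0$. This means that $h\in\W^{\le m}$ and that its symbol $\sigma$ of weight $m$ is strictly positive on $\RR^{2d}\setminus\{0\}$.
 \item The \emph{interaction} $v\in\W_\Herm$ lies in $\W^{\le m-\eta}$ for some $\eta\in{]0,1]}$ with $2w_a\le1+\eta$ for all $a$.
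 \item The \emph{temperature} is $T\in{[0,\infty[}$.
\end{itemize}
If all weights equal $1/2$, then the second assumption only says that $v$ has lower degree than $h$. We may assume $w_*\le\eta$. Restricting $\sigma$ to the coordinate axes shows that every $m/w_a$ is an even integer, and in particular $m\ge1$.

The formal Hamiltonian $\sum_x\tau_x(h+v)$ defines the derivation
\begin{equation}
 \delta(b)\coloneqq\sum\nolimits_{x\in\ZZ^\nu}[\tau_x(h+v),b]
\end{equation}
of $\W$, which satisfies $\delta(b)^*=-\delta(b^*)$. For $b\in\W_\Omega$ we have $\delta(b)=[H_\Omega,b]$, where $H_\Omega$ is the sum of those $\tau_x(h)$ and $\tau_x(v)$ whose support meets $\Omega$. This formula also defines $\delta$ on $\Kern_\Omega$.

\begin{definition}
An \emph{equilibrium state} is a translation invariant smooth state that minimizes the free energy per site, $f_T(\rho)\coloneqq\dupr{\omega_\rho}{h+v}-T\,\overline\Ent(\rho)$, among all translation invariant smooth states.
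\end{definition}

For $\nu=0$ this is the Gibbs state if $T>0$, and any density operator on the lowest eigenspace if $T=0$. We will need two facts about commutative polynomials, where homogeneity refers to the weights.

\begin{lemma}\label{lemma:symbols}
\begin{enumerate}
 \item For every $a$ there are $n_a\in\NN$ and real homogeneous polynomials $s_1,\dots,s_l$ of weight $n_aw_a$ and $f$ of weight $2n_aw_a-m$ such that $z_a^{2n_a}+\sum_i s_i^2=f\sigma$.
 \item Every monomial in $z_1,\dots,z_{2d}$ of weight $(2d+1)m$ is a product of two monomials of weight $(2d+1)m/2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $R$ be the weight zero part of $\RR[z_1,\dots,z_{2d},z_a^{-1}]$. It is finitely generated, and its complex points are the orbits in $\{\zeta\in\CC^{2d}\mid\zeta_a\ne0\}$ of the $\CC^*$-action $\lambda\cdot\zeta\coloneqq(\lambda^{w_j/w_*}\zeta_j)_j$. If an orbit is stable under conjugation, then $\overline\zeta=\lambda\cdot\zeta$ with $|\lambda|=1$, and $\sqrt\lambda\cdot\zeta$ is real. So $\sigma z_a^{-m/w_a}\in R$ vanishes at no real point of $R$. By the real Nullstellensatz, $-1$ is a sum of squares in $R$ modulo this element. Multiplying by a high even power of $z_a$ proves the first claim.

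For the second, remove factors $z_a^{m/(2w_a)}$, each of weight $m/2$, as long as possible. The remaining monomial has weight less than $dm$, so more than $2d+1$ factors have been removed. The product of $2d+1$ of them has the required weight.
\end{proof}

\section{The Equilibrium Cone}\label{sec:cone}

\subsection{Algebraic Equilibrium States}

For $\alpha,\beta\ge0$ one has $\alpha\log(\alpha/\beta)=\sup_{s\in\RR}\big((1+s)\alpha-\E^s\beta\big)$, with the usual conventions at $0$. So \eqref{eq:eeb} can be written as a family of linear inequalities in terms of
\begin{equation}
 F_s(b)\coloneqq b^*\delta(b)-T(1+s)\,b^*b+T\E^s\,bb^*.
\end{equation}

\begin{definition}\label{definition:cone}
The \emph{equilibrium cone} $\Cone_T\subseteq\W_\Herm$ consists of all finite sums of elements
\begin{equation}\label{eq:generators}
 b^*b\,,\qquad\RE F_s(b)\,,\qquad\RE\delta(y)\,,\qquad\RE\big(y-\tau_x(y)\big)
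\end{equation}
with $b,y\in\W$, $s\in\QQ$, and $x\in\ZZ^\nu$. An \emph{algebraic equilibrium state} is a normalized Hermitian linear functional on $\W$ that is non-negative on $\Cone_T$.
\end{definition}

These are exactly the translation invariant algebraic states that satisfy \eqref{eq:eeb}. Indeed, the identity
\begin{equation}\label{eq:stationary}
 F_0(\Unit+\lambda y)=\lambda\,\delta(y)+|\lambda|^2F_0(y)
\end{equation}
for $\lambda\in\CC$ shows that $\RE\dupr{\omega}{F_0(b)}\ge0$ for all $b$ already implies $\omega\circ\delta=0$. Then $\dupr{\omega}{b^*\delta(b)}$ is real, because $b^*\delta(b)-(b^*\delta(b))^*=\delta(b^*b)$.

The a priori estimate uses only $s=0$, through the sesquilinear expression
\begin{equation}
 K(y',y)\coloneqq y'^*\delta(y)-T[y'^*,y].
\end{equation}

\begin{lemma}\label{lemma:bogoliubov}
For all $y,y'\in\W$ and $\lambda\in\CC$ we have
\begin{equation}
 \RE\Big([y^*,\delta(y)]+|\lambda|^2[y'^*,\delta(y')]+2\overline\lambda\,K(y',y)\Big)\in\Cone_T.
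\end{equation}
\end{lemma}
\begin{proof}
One has $K(b,b)=F_0(b)$ and
\begin{equation*}
 K(y,y')^*=K(y',y)-\delta(y'^*y)\,,\qquad F_0(y)+F_0(y^*)=[y^*,\delta(y)]+\delta(yy^*).
\end{equation*}
So the given element differs from $\RE\big(F_0(y+\lambda y')+F_0(y^*)+F_0(\overline\lambda y'^*)\big)$ by an element of $\RE\delta(\W)$.
\end{proof}

The point is that $[y^*,\delta(y)]$ has lower weight than $y^*\delta(y)$.

\subsection{An A Priori Estimate}\label{sec:apriori}

In this subsection, $X\subseteq\ZZ^\nu$ is a finite set that contains $0$ and the support of $H_{\{0\}}$, and $V\coloneqq H_{\{0\}}-h$. We fix $k\in m\NN$ and a Hermitian linear functional $\ell$ on the finite-dimensional space $E\coloneqq\W_X^{\le2k}$ that is non-negative on $\Cone_T\cap E$. Two parameters $A,\Lambda\ge1$ will be chosen at the end. We put
\begin{equation}
 \theta\coloneqq Ak\Lambda^{-(1+\eta)/2}\qquad\text{and}\qquad\varepsilon\coloneqq\theta+\Lambda^{-w_*},
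\end{equation}
and assume $\theta\le1$. Note that $Ak\Lambda^{-1}\le\theta$. Constants $C$, and the word ``bounded'', refer to quantities that may depend on $h$, $v$, $T$, $X$, and the weights, but not on $k$, $A$, $\Lambda$, or $\ell$.

The \emph{letters} at a site $x\in X$ are the generators $z_{x,a}$, of weight $w_a$, and one additional letter $h_x\coloneqq\tau_x(h)$, of weight $m$. A \emph{word} $g$ is a finite sequence of letters, and we identify it with their product when evaluating $\ell$. The reversed word is $g^*$. We write $w(g)$ for the total weight of $g$ and $w_x(g)$ for the weight of its letters at $x$. The \emph{cost} of $g$ is
\begin{equation}
 c(g)\coloneqq\Lambda^{w(g)}A^{-n(g)},
\end{equation}
where $n(g)$ is the number of letters of the form $h_x$ in $g$. A linear combination $\sum_i\lambda_ig_i$ has cost $\sum_i|\lambda_i|c(g_i)$. Define
\begin{equation}
 M\coloneqq\max_{w(g)\le2k}\frac{|\dupr{\ell}{g}|}{c(g)}\qquad\text{and}\qquad\kappa(g)\coloneqq\frac{|\dupr{\ell}{g}|}{c(g)\,M}\in[0,1].
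\end{equation}
Our aim is to show $M\le\dupr{\ell}{\Unit}$, so we may assume $M>0$. We write $y=O(t)$ if $y$ is a linear combination of words of weight at most $2k$ with cost at most $Ct$. In this case $|\dupr{\ell}{y}|\le CtM$.

Suppose that two letters do not commute. Then they belong to the same site and at most one of them is $h_x$. Their commutator is a combination of boundedly many words of bounded length, whose weight is lower than the total weight of the two letters by at least $1$. Its cost is at most $CA\Lambda^{-1}$ times the product of their costs. A word of weight at most $2k$ has at most $Ck$ letters, so we obtain two rules:
\begin{itemize}
 \item[(R1)] Moving boundedly many letters of a word $G$ with $w(G)\le2k$ to other positions changes it by $O(\theta\,c(G))$.
 \item[(R2)] Let $g,g'$ be words of weight at most $2k$, each with boundedly many letters different from $h_0$. Then $[g,g']$ is a combination of words that again have boundedly many letters different from $h_0$. They have weight at most $w(g)+w(g')-1$, and the combination has cost at most $CAk\Lambda^{-1}c(g)c(g')$.
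\end{itemize}
The second rule holds because there are only $Ck$ non-commuting pairs of letters.

The first two lemmas move the maximum to a single site. Let $J\coloneqq(2d+1)|X|$ be the number of letters and $C_0\coloneqq(2J+2)m$.

\begin{lemma}\label{lemma:splitting}
Assume $k\ge C_0$, and let $G$ be a word with $w(G)\le2k$ and $x\in X$. Then there is a word $g$ with $w(g)\le k$ such that
\begin{equation}
 w_x(g)\ge\min\{w_x(G),k\}-C_0\qquad\text{and}\qquad\kappa(G)\le\kappa(g^*g)^{1/2}+C\theta.
\end{equation}
If $w_x(G)\ge k+C_0$, then all letters of $g$ can be taken at the site $x$.
\end{lemma}
\begin{proof}
Letters at different sites commute, so we may assume that those at $x$ come first. Write $G=G'G''$ with $G'$ the longest initial segment of weight at most $k$. If $w(G'')\le k$, then we keep this decomposition.

Otherwise $w(G')>k-m$, and we adjust it as follows. Call $m/w$ copies of one letter of weight $w$ a \emph{block}; it has weight $m$. Move less than one block of each letter from $G'$ to $G''$, so that the letters remaining in $G'$ form complete blocks. Then $k-w(G')$ is a multiple of $m$ and at most $Jm$. The original $G''$ has weight more than $C_0$, so it contains $J$ disjoint blocks. If $w_x(G)\ge k+C_0$, then it even contains $J$ disjoint blocks at $x$. Move as many of these blocks to $G'$ as are needed to reach $w(G')=k$.

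In both cases, boundedly many letters have been moved, $G'$ and $G''$ have weight at most $k$, and $g\coloneqq G'^*$ has the stated properties regarding the site $x$. The estimate for $\kappa$ follows from (R1) and the Cauchy--Schwarz inequality $|\dupr{\ell}{g^*G''}|^2\le\dupr{\ell}{g^*g}\dupr{\ell}{G''^*G''}$.
\end{proof}

\begin{lemma}\label{lemma:onesite}
Assume $k\ge4|X|C_0$ and $M>\dupr{\ell}{\Unit}$. Then there is a word $g$ at the site $0$ with $k-C_0\le w(g)\le k$ and $\kappa(g^*g)\ge1-C\theta$.
\end{lemma}
\begin{proof}
Choose $G_0$ with $\kappa(G_0)=1$. If $w(G_0)\le k$, then $|\dupr{\ell}{G_0}|^2\le\dupr{\ell}{\Unit}\dupr{\ell}{G_0^*G_0}$ would give $M\le\dupr{\ell}{\Unit}$. So $w(G_0)>k$, and $w_x(G_0)\ge k/|X|$ for some site $x$.

Apply Lemma~\ref{lemma:splitting} repeatedly: if it yields $g_i$ for $G_i$, put $G_{i+1}\coloneqq g_i^*g_i$. Then
\begin{equation*}
 w_x(G_{i+1})\ge\tfrac32\min\{w_x(G_i),k\}\qquad\text{and}\qquad1-\kappa(G_{i+1})\le2\big(1-\kappa(G_i)\big)+C\theta.
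\end{equation*}
After boundedly many steps we have $w_x(G_i)\ge3k/2\ge k+C_0$. Then $g_i$ is a word at the site $x$ with the required properties. Translating it to $0$ does not change $\dupr{\ell}{g_i^*g_i}$, by the last type of generator in \eqref{eq:generators}.
\end{proof}

Now we show that no word at the site $0$ of weight close to $k$ can be close to the maximum. If it contains many generators, this follows from ellipticity.

\begin{lemma}\label{lemma:manygenerators}
Let $g$ be a word at the site $0$ with $w(g)\le k$ that contains some letter $z_a$ at least $n_a$ times. Then $\kappa(g^*g)\le C(A^{-1}+\varepsilon)$.
\end{lemma}
\begin{proof}
Let $u$ be obtained from $g$ by deleting $n_a$ copies of $z_a$. By (R1), $g^*g=u^*z_a^{2n_a}u+O(\theta\,c(g)^2)$. Replace the monomials of $s_i$ and $f$ in Lemma~\ref{lemma:symbols} by words in the generators. This gives an identity
\begin{equation*}
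 z_a^{2n_a}+\sum\nolimits_i\hat s_i^*\hat s_i=\hat f\,h_0+\hat r\qquad\text{with}\quad\hat r\in\W^{\le2n_aw_a-w_*}.
\end{equation*}
We have $\dupr{\ell}{u^*\hat s_i^*\hat s_iu}\ge0$. The words in $u^*\hat fh_0u$ contain one more letter $h_0$ than $g^*g$, so $u^*\hat fh_0u=O(A^{-1}c(g)^2)$. Finally $u^*\hat ru=O(\Lambda^{-w_*}c(g)^2)$.
\end{proof}

In the remaining case, the word is essentially a power of $h_0$. Such a power commutes with the on-site Hamiltonian, so it can be inserted into the equilibrium conditions at little cost.

\begin{lemma}\label{lemma:fewgenerators}
Let $g$ be a word at the site $0$ with $w(g)\le k$ that contains every letter $z_a$ fewer than $n_a$ times and $h_0$ at least $d+1$ times. Then $\kappa(g^*g)\le CA^{2d+2}\varepsilon$.
\end{lemma}
\begin{proof}
By (R1) we may assume $g=g_0h_0^{d+1}u$, where $u$ is a power of $h_0$ and $g_0$ is one of boundedly many words in the generators. Put
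\begin{equation*}
 G\coloneqq h_0^{d+1}g_0^*g_0h_0^{d+1},\qquad r\coloneqq w(g_0)+(2d+1)m/2\,,\qquad t\coloneqq\Lambda^{2r+m}c(u)^2.
\end{equation*}
Then $w(G)=2r+m$ and $2r+m+2w(u)=2w(g)\le2k$. Moreover $t=A^{2d+2}c(g)^2$, so it suffices to show $|\dupr{\ell}{uGu}|\le C\varepsilon tM$.

The symbol of $G$ is $\gamma^2\sigma^{2d+1}\cdot\sigma$, where $\gamma$ is the monomial given by $g_0$. By Lemma~\ref{lemma:symbols}, $\gamma^2\sigma^{2d+1}$ is a combination of products of two monomials of weight $r$. Euler's identity reads $m\sigma=\sum_aw_az_a\,\partial\sigma/\partial z_a$, and $\partial\sigma/\partial z_a$ is the symbol of $\pm\I[h,z_{\bar a}]$. So, modulo $\W^{\le2r+m-w_*}$, the element $G$ is a fixed linear combination of elements
\begin{equation*}
 P\coloneqq e'^*z_a\,e\,[h,z_{\bar a}]\,,
\end{equation*}
where $e$ and $e'$ are words in the generators of weight $r$. The terms of lower weight contribute $O(\Lambda^{-w_*}t)$ to $uGu$. It remains to estimate $\dupr{\ell}{uPu}$.

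Define
\begin{equation*}
 b_1'\coloneqq z_ae',\qquad b_1\coloneqq ez_{\bar a}\,,\qquad b_2'\coloneqq z_{\bar a}z_ae',\qquad b_2\coloneqq e\,,
\end{equation*}
and $y_j\coloneqq b_ju$, $y_j'\coloneqq b_j'u$. Each of these four words $b_j,b_j'$ has weight at most $r+1$, and $w(b_j)+w(b_j')=2r+1$. Furthermore,
\begin{align}
 b_1'^*[h,b_1]-b_2'^*[h,b_2]-P&=e'^*z_a\big[[h,e],z_{\bar a}\big]\in\W^{\le2r+m-1},\label{eq:first}\\
 b_1'^*b_1-b_2'^*b_2&=e'^*z_a[e,z_{\bar a}]\in\W^{\le2r}.\label{eq:second}
\end{align}
Since $h$ commutes with $u$, we have for each of these four words $b$ that
\begin{equation}\label{eq:deltabu}
 \delta(bu)=[h,b]u+[V,b]u+b[V,u].
\end{equation}
The three terms on the right are combinations of words of weight at most $w(bu)+m-1$, each with boundedly many letters different from $h_0$. Using (R2) for the last one, their costs are at most $C\Lambda^{m-1}c(bu)$ times $1$, $\Lambda^{-\eta}$, and $Ak\Lambda^{-\eta}$, respectively.

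We now insert \eqref{eq:deltabu} into $K(y_1',y_1)-K(y_2',y_2)$:
\begin{itemize}
 \item By \eqref{eq:first}, the terms with $[h,b_j]$ add up to $uPu+O(\Lambda^{-1}t)$.
 \item The terms with $[V,b_j]$ are $O(\Lambda^{-\eta}t)$.
 \item By \eqref{eq:second}, the terms with $[V,u]$ add up to $u\,e'^*z_a[e,z_{\bar a}]\,[V,u]=O(Ak\Lambda^{-1-\eta}t)$.
 \item By (R2) and $m\ge1$, the terms $T[y_j'^*,y_j]$ are $O(Ak\Lambda^{-m}t)=O(\theta t)$.
\end{itemize}
Therefore
\begin{equation}\label{eq:uPu}
 uPu=K(y_1',y_1)-K(y_2',y_2)+O(\varepsilon t).
\end{equation}

Let $y=bu$ be one of $y_j,y_j'$. Applying (R2) to $y^*$ and the words in \eqref{eq:deltabu} expresses $[y^*,\delta(y)]$ by words of weight at most
\begin{equation*}
 2w(y)+m-2\le2r+m+2w(u)\le2k.
\end{equation*}
Since $Ak\Lambda^{-1}(1+Ak\Lambda^{-\eta})\le\theta+\theta^2$, we obtain $[y^*,\delta(y)]=O\big(\theta\Lambda^{m-1}c(y)^2\big)$. Also $K(y_j',y_j)\in E$. So $\ell$ is non-negative on the elements of Lemma~\ref{lemma:bogoliubov} for all $\lambda\in\CC$, which implies
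\begin{equation*}
 \big|\dupr{\ell}{K(y_j',y_j)}\big|\le\big|\dupr{\ell}{[y_j^*,\delta(y_j)]}\big|^{1/2}\,\big|\dupr{\ell}{[y_j'^*,\delta(y_j')]}\big|^{1/2}\le C\theta\Lambda^{m-1}c(y_j)c(y_j')M=C\theta tM.
\end{equation*}
Together with \eqref{eq:uPu}, this proves the claim.
\end{proof}

\begin{proposition}\label{proposition:apriori}
There are $k_0,C_1\ge1$, depending only on $h$, $v$, $T$, $X$, and the weights, with the following property. If $k\in m\NN$ with $k\ge k_0$, and if $\ell$ is a Hermitian linear functional on $\W_X^{\le2k}$ that is non-negative on $\Cone_T\cap\W_X^{\le2k}$, then
\begin{equation}\label{eq:apriori}
 |\dupr{\ell}{g}|\le\big(C_1k^{2/(1+\eta)}\big)^{w(g)}\dupr{\ell}{\Unit}
\end{equation}
for every product $g$ of generators of $\W_X$ with $w(g)\le2k$.
\end{proposition}
\begin{proof}
Let $C$ be a common constant for Lemmas~\ref{lemma:onesite}--\ref{lemma:fewgenerators}, with $C\ge1$, and put $A\coloneqq8C$ and $\Lambda\coloneqq C_1k^{2/(1+\eta)}$. Then $\theta=AC_1^{-(1+\eta)/2}$ and $\Lambda\ge C_1$. So we can choose $C_1$, independently of $k$, such that $CA^{2d+2}\varepsilon\le1/8$. Choose
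\begin{equation*}
 k_0\ge\max\Big\{4|X|C_0\,,\ C_0+\sum\nolimits_an_aw_a+(d+1)m\Big\}.
\end{equation*}
If $M>\dupr{\ell}{\Unit}$, then Lemma~\ref{lemma:onesite} gives a word $g$ with $\kappa(g^*g)\ge7/8$. As $w(g)\ge k-C_0$, either Lemma~\ref{lemma:manygenerators} or Lemma~\ref{lemma:fewgenerators} applies to $g$ and gives $\kappa(g^*g)\le1/4$. This contradiction shows $M\le\dupr{\ell}{\Unit}$, which contains \eqref{eq:apriori}.
\end{proof}

Although all non-constant elements of $\W$ are unbounded operators, the equilibrium cone is thus Archimedean in the following sense:

\begin{corollary}\label{corollary:orderunit}
For every $a\in\W_\Herm$ there is $\lambda>0$ with $\lambda\Unit\pm a\in\Cone_T$.
\end{corollary}
\begin{proof}
Choose $X$ and $k$ as in Proposition~\ref{proposition:apriori} with $a\in E=\W_X^{\le2k}$. If $\Unit$ were not an interior point of the convex cone $\Cone_T\cap E$ in $E_\Herm$, then there would be a functional $\ell\ne0$ that is non-negative on this cone and has $\dupr{\ell}{\Unit}=0$. This is excluded by \eqref{eq:apriori}.
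\end{proof}

\section{Positivity of Algebraic Equilibrium States}\label{sec:positivity}

\subsection{Construction of Density Operators}

We use the integrability criterion of \cite[Thm.~1]{FSSS}, which refines one of Nelson \cite{nelson}. Let a finite-dimensional real Lie algebra act by skew-symmetric operators on a dense invariant subspace of a Hilbert space. If every vector in this subspace is analytic for every element of some basis, then the action is the restriction of the differential of a unitary representation of the simply connected Lie group.

\begin{proposition}\label{proposition:density}
For every algebraic equilibrium state $\omega$ there is a unique smooth state $\rho$ with $\omega=\omega_\rho$, and $\rho$ is translation invariant. In particular, $\omega$ is positive for the operator order.
\end{proposition}
\begin{proof}
Let $g$ be a product of $n\ge1$ generators from a fixed finite set of sites. Then $w(g)\le n(1+\eta)/2\le n$ by our assumption on $\eta$. Proposition~\ref{proposition:apriori}, with the smallest admissible $k\ge n$, gives
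\begin{equation}\label{eq:analytic}
 \dupr{\omega}{g^*g}\le(Cn)^{2n},
\end{equation}
where $C$ depends on the set of sites but not on $n$. Let $\psi$ be the cyclic vector of the GNS representation of $\omega$. By \eqref{eq:analytic}, every vector $b\psi$ with $b\in\W$ is analytic for every linear combination of generators.

For finite $\Omega$, the action of the Heisenberg Lie algebra of $\Omega$ on $\W\psi$ therefore integrates to a unitary representation. By the Stone--von Neumann theorem this is a multiple of the Schr\"odinger representation, and $\psi$ is a smooth vector for it. The partial trace of $\psi$ over the multiplicity space is a density operator $\rho_\Omega\in\Kern_\Omega$ that represents $\omega$ on $\W_\Omega$.

Now let $\varrho\in\Kern_\Omega$ be any density operator with these moments, and let $z$ be a real linear combination of generators. By \eqref{eq:analytic} and Carleman's criterion, the distribution of $z$ in $\varrho$ is determined by $\omega$. So all numbers $\tr(\varrho\,\E^{\I z})$ are determined, and hence so is $\varrho$. This uniqueness also shows that the family $(\rho_\Omega)$ is compatible with partial traces and with translations.
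\end{proof}

The equilibrium conditions extend from polynomials to smoothing operators:

\begin{lemma}\label{lemma:extension}
Let $\omega=\omega_\rho$ be an algebraic equilibrium state. Then $\RE\dupr{\omega}{F_s(b)}\ge0$ for all $s\in\RR$, all finite $\Omega$, and all $b\in\Kern_\Omega$.
\end{lemma}
\begin{proof}
Represent $\rho$, on a finite set containing $\Omega$ and the support of $H_\Omega$, by a vector $\psi$. Consider the $\RR$-linear map
\begin{equation}\label{eq:Phi}
 \Phi(b)\coloneqq\big(b\psi,\ H_\Omega b\psi,\ bH_\Omega\psi,\ b^*\psi\big)
\end{equation}
into a direct sum of four Hilbert spaces. The number $\dupr{\omega}{F_s(b)}$ is a continuous function of $\Phi(b)$ and $s$. So it suffices to show that every continuous $\RR$-linear functional $\varphi$ that vanishes on $\Phi(\W_\Omega)$ also vanishes on $\Phi(\Kern_\Omega)$.

Let $z$ be a real linear combination of generators of $\W_\Omega$ and $\lambda\in\CC$. The element $\E^{-\I tz}H_\Omega\E^{\I tz}$ is a polynomial in $t$ with coefficients in $\W$. By \eqref{eq:analytic}, the map $t\mapsto\Phi(\lambda\E^{\I tz})$ is therefore real analytic on $\RR$. All its derivatives at $0$ lie in $\Phi(\W_\Omega)$, so $\varphi(\Phi(\lambda\E^{\I z}))=0$. Every $b\in\Kern_\Omega$ is an integral of the operators $\E^{\I z}$ against a Schwartz function of $z$, and $\Phi(\E^{\I z})$ grows at most polynomially in $z$. Hence $\varphi(\Phi(b))=0$.
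\end{proof}

\subsection{The Variational Principle}

\begin{proposition}\label{proposition:minimizes}
If $\omega=\omega_\rho$ is an algebraic equilibrium state, then $\rho$ is an equilibrium state.
\end{proposition}
\begin{proof}
Let $\rho'$ be another translation invariant smooth state and $\Omega$ a cube. Take spectral decompositions
\begin{equation*}
 \rho_\Omega=\sum\nolimits_nr_n|e_n\rangle\langle e_n|\qquad\text{and}\qquad\rho'_\Omega=\sum\nolimits_jr_j'|e_j'\rangle\langle e_j'|
\end{equation*}
with all $r_n,r_j'>0$. Apply Lemma~\ref{lemma:extension} to $b_{jn}\coloneqq|e_j'\rangle\langle e_n|\in\Kern_\Omega$ and $s\coloneqq\log(r_n/r_j')$, and multiply by $r_j'$. This gives
\begin{equation}\label{eq:reset}
 r_j'\RE\dupr{\omega}{b_{jn}^*H_\Omega b_{jn}-b_{jn}^*b_{jn}H_\Omega}\ \ge\ T\,r_nr_j'\big(1+\log r_n-\log r_j'\big)-T\,r_n\skal{e_j'}{\rho_\Omega e_j'}.
\end{equation}
We sum over $j$ and $n$. On the right we obtain at least $T\big(\Ent(\rho'_\Omega)-\Ent(\rho_\Omega)\big)$, because $\sum_j\skal{e_j'}{\rho_\Omega e_j'}\le1$.

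For the left-hand side, write $H_\Omega=\sum_i\alpha_i\beta_i$ with $\alpha_i\in\W_\Omega$ and $\beta_i$ supported outside of $\Omega$. The projections $b_{jn}^*b_{jn}=|e_n\rangle\langle e_n|$ add up over $n$ to the support projection of $\rho_\Omega$. So the sum converges absolutely to
\begin{equation*}
 \sum\nolimits_i\dupr{\omega_{\rho'}}{\alpha_i}\dupr{\omega}{\beta_i}-\dupr{\omega}{H_\Omega}.
\end{equation*}
By translation invariance, each term of $H_\Omega$ that crosses the boundary of $\Omega$ contributes a bounded amount. Thus this expression equals $|\Omega|\dupr{\omega_{\rho'}-\omega}{h+v}+o(|\Omega|)$. Dividing by $|\Omega|$ and letting the cube grow gives $f_T(\rho')\ge f_T(\rho)$. For $\nu=0$ there are no boundary terms and no limit is needed.
\end{proof}

\begin{proposition}\label{proposition:converse}
If $\rho$ is an equilibrium state, then $\omega\coloneqq\omega_\rho$ is an algebraic equilibrium state.
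\end{proposition}
\begin{proof}
Fix a cube $\Omega$ and $s\in\RR$. For any finite set of sites, let $P_n$ be the projection onto the products of Hermite functions with all indices at most $n$. First let $b\in\Kern_\Omega$ satisfy $b=P_nbP_n$ for some $n$. Consider the semigroup of quantum channels on $\Omega$ with bounded generator
\begin{equation*}
 \mathcal L(y)\coloneqq b^*yb-\tfrac12(b^*b\,y+y\,b^*b).
\end{equation*}
Polynomials are band matrices in the Hermite basis. So for $y\in\W_\Omega$, the difference $\E^{t\mathcal L}(y)-y$ stays in a fixed finite-dimensional subspace of $\Kern_\Omega$. In particular, the channels preserve smoothness, and
\begin{equation}\label{eq:energychange}
 \dupr{\omega}{\E^{t\mathcal L}(H_\Omega)-H_\Omega}=t\RE\dupr{\omega}{b^*\delta(b)}+O(t^2)\qquad\text{as }t\to0.
\end{equation}

Next let $\varrho$ be a smooth density operator on a finite set containing $\Omega$, and let $\varrho_t$ be its evolution under the semigroup. We claim that
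\begin{equation}\label{eq:entropychange}
 \Ent(\varrho_t)-\Ent(\varrho)\ \ge\ t\big((1+s)\tr(\varrho\,b^*b)-\E^s\tr(\varrho\,bb^*)\big)-Ct^2
\end{equation}
with $C$ depending only on $b$ and $s$. If $\varrho$ is an invertible density matrix on a finite-dimensional subspace that reduces $b$, then so is $\varrho_t$. In an eigenbasis of $\varrho_t$ with eigenvalues $r_i$ we then have
\begin{equation*}
 \frac{\D}{\D t}\Ent(\varrho_t)=\sum_{i,j}|b_{ij}|^2\,r_j\log\frac{r_j}{r_i}\ \ge\ (1+s)\tr(\varrho_t\,b^*b)-\E^s\tr(\varrho_t\,bb^*).
\end{equation*}
Integrating gives \eqref{eq:entropychange}, and invertibility can be dropped by continuity. For general $\varrho$, apply this to the normalized compressions by $P_{n'}$. These projections commute with $b$ for $n'\ge n$, and the entropy is continuous under bounds on the number operator, so the claim follows.

Choose $L$ so large that the translates $\Omega+Lx$, $x\in\ZZ^\nu$, are disjoint and no term of the Hamiltonian meets two of them. Apply the channel $\E^{t\mathcal L}$ to $\rho$ on each translate, and let $\rho^t$ be the average of the resulting periodic state over all translations modulo $L$. It is a translation invariant smooth state, and its energy per site exceeds that of $\rho$ by $L^{-\nu}$ times \eqref{eq:energychange}.

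For the entropy, apply \eqref{eq:entropychange} successively to the translates of $\Omega$ inside a large union of period cells. Averaging over translations does not decrease the entropy per site, by concavity, subadditivity, and the triangle inequality. Altogether,
\begin{equation*}
 0\le f_T(\rho^t)-f_T(\rho)\le L^{-\nu}\,t\RE\dupr{\omega}{F_s(b)}+O(t^2)\qquad\text{as }t\to0,
\end{equation*}
so $\RE\dupr{\omega}{F_s(b)}\ge0$.

For $b\in\W_\Omega$ we have $\Phi(P_nbP_n)\to\Phi(b)$ in the notation of \eqref{eq:Phi}. So the inequality holds for all polynomials. Finally $\omega\circ\delta=0$ by \eqref{eq:stationary}.
\end{proof}

\begin{theorem}\label{theorem:main}
Retain the assumptions of Section~\ref{sec:hamiltonians}. Then $\rho\mapsto\omega_\rho$ is a bijection from the set of equilibrium states onto the set of algebraic equilibrium states.
\end{theorem}
\begin{proof}
The map is well-defined by Proposition~\ref{proposition:converse}, injective by Proposition~\ref{proposition:density}, and surjective by Propositions~\ref{proposition:density} and~\ref{proposition:minimizes}.
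\end{proof}

\section{The Positivstellensatz}\label{sec:positivstellensatz}

We first check that Theorem~\ref{theorem:main} is not vacuous. This uses standard spectral theory \cite{BBR}: An elliptic element $H$ of a Weyl algebra with finitely many degrees of freedom is essentially self-adjoint and bounded below. It has an orthonormal eigenbasis of Schwartz functions, its eigenvalues grow at least like a power, and every polynomial is relatively bounded by a power of $H$.

\begin{lemma}\label{lemma:existence}
There exists an equilibrium state.
\end{lemma}
\begin{proof}
Suppose that $-\Unit\in\Cone_T$. The finitely many terms of such an identity involve only finitely many sites. So the same identity holds on the discrete torus $(\ZZ/L\ZZ)^\nu$ for large $L$, with cyclic translations and with $\delta$ given by the commutator with $H\coloneqq\sum_x\tau_x(h+v)$. This Hamiltonian is elliptic.

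Let $\varrho$ be its Gibbs state, or the normalized projection onto its lowest eigenspace if $T=0$. Then $\varrho$ is smooth, translation invariant, and stationary. In an eigenbasis with energies $E_i$ and probabilities $r_i$ we have
\begin{equation*}
 \tr\big(\varrho\,b^*[H,b]\big)=\sum\nolimits_{i,j}|b_{ij}|^2\,r_j(E_i-E_j)\,,
\end{equation*}
and $r_j(E_i-E_j)\ge T\big((1+s)r_j-\E^sr_i\big)$ for all $i,j$. So $\varrho$ is non-negative on all elements \eqref{eq:generators}, a contradiction.

Hence $-\Unit\notin\Cone_T$. By Corollary~\ref{corollary:orderunit} and the Hahn--Banach theorem there is an algebraic equilibrium state, and Theorem~\ref{theorem:main} applies.
\end{proof}

\begin{theorem}\label{theorem:positivstellensatz}
Retain the assumptions of Section~\ref{sec:hamiltonians}. For $a\in\W_\Herm$ the following are equivalent:
\begin{enumerate}
 \item $\dupr{\omega_\rho}{a}\ge0$ for all equilibrium states $\rho$.
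 \item For every $\epsilon>0$ there are finitely many $b_i,c_j,y,y_l\in\W$, $s_j\in\QQ$, and $x_l\in\ZZ^\nu$ with
 \begin{equation}\label{eq:certificate}
  a+\epsilon\Unit=\sum\nolimits_ib_i^*b_i+\RE\Big(\sum\nolimits_jF_{s_j}(c_j)+\delta(y)+\sum\nolimits_l\big(y_l-\tau_{x_l}(y_l)\big)\Big).
 \end{equation}
\end{enumerate}
\end{theorem}
\begin{proof}
The second statement implies the first by Proposition~\ref{proposition:converse}. Conversely, assume $a+\epsilon\Unit\notin\Cone_T$. By Corollary~\ref{corollary:orderunit}, $\Unit$ is an algebraically interior point of $\Cone_T$. So there is a Hermitian linear functional $\omega$ that is non-negative on $\Cone_T$, with $\dupr{\omega}{\Unit}=1$ and $\dupr{\omega}{a+\epsilon\Unit}\le0$. By Theorem~\ref{theorem:main}, it comes from an equilibrium state.
\end{proof}

This can be rephrased as the convergence of a hierarchy of semidefinite programs. Let $B_n$ be the space $\W_\Omega^{\le n}$ for $\Omega=\{-n,\dots,n\}^\nu$. Call a normalized Hermitian linear functional \emph{feasible at level $n$} if it is non-negative on the elements \eqref{eq:generators} with $b,y\in B_n$, $x\in\Omega$, and $s\in\frac{1}{n!}\ZZ\cap[-n,n]$. These conditions are finitely many linear equations and linear matrix inequalities in finitely many moments.

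\begin{corollary}\label{corollary:bootstrap}
For $a\in\W_\Herm$, let $\underline a_n$ and $\overline a_n$ be the infimum and the supremum of $\dupr{\omega}{a}$ over all functionals that are feasible at level $n$. As $n\to\infty$, they converge monotonically to the infimum and the supremum of $\dupr{\omega_\rho}{a}$ over all equilibrium states $\rho$. In particular, if the equilibrium state is unique, then the intervals $[\underline a_n,\overline a_n]$ shrink to its expectation value.
\end{corollary}
\begin{proof}
Let $\alpha$ be the infimum over the equilibrium states, which is finite by Lemma~\ref{lemma:existence} and Corollary~\ref{corollary:orderunit}. Equilibrium states are feasible at every level, so $\underline a_n\le\alpha$. For $\epsilon>0$, all terms of a certificate \eqref{eq:certificate} for $a-\alpha\Unit$ occur at some level $n$, and then $\underline a_n\ge\alpha-\epsilon$. For the supremum, consider $-a$.
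\end{proof}

The same proof works for every nested sequence of relaxations that is valid for equilibrium states and eventually implies each of the constraints \eqref{eq:generators}.

\section{Examples}\label{sec:examples}

\subsection{The Order on the Weyl Algebra and its Reductions}

Let $\nu=0$, so that $\W$ is the Weyl algebra of $\RR^d$, and put $Q\coloneqq\Unit+\sum_j(q_j^2+p_j^2)$. We obtain a description of the operator order for all elements, elliptic or not.

\begin{corollary}\label{corollary:order}
Let $n\in\NN$, let $a\in\W_\Herm$ have degree less than $2n$, and put $a_\epsilon\coloneqq a+\epsilon Q^n$. Then $a$ is positive for the operator order if and only if for every $\epsilon>0$ there are finitely many $b_i,c_j,y\in\W$ with
\begin{equation}\label{eq:order}
 a_\epsilon=\sum\nolimits_ib_i^*b_i+\RE\Big(\sum\nolimits_jc_j^*[a_\epsilon,c_j]+[a_\epsilon,y]\Big).
\end{equation}
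\end{corollary}
\begin{proof}
Take all weights equal to $1/2$, and $h\coloneqq a_\epsilon$, $v\coloneqq0$, $T\coloneqq0$. If $a\ge0$, then $a_\epsilon-\epsilon\Unit\ge0$, and Theorem~\ref{theorem:positivstellensatz} gives \eqref{eq:order}. Conversely, evaluating \eqref{eq:order} in a ground state of $a_\epsilon$ shows that its lowest eigenvalue is non-negative. So $a_\epsilon\ge0$ for all $\epsilon>0$, and hence $a\ge0$.
\end{proof}

This carries over to reduced algebras. Let $\mathcal J$ be a sum of the $d$ number operators with arbitrary signs, let $\mu\in\RR$, and let $\mathcal R_\mu$ be the quadratic module of the $\mathcal J$-reduction at $\mu$ from \cite{SS1}. Choose $\gamma>0$ such that $(\mu-j)^2\ge\gamma$ for all integers $j\ne\mu$. By \cite[Props.~3.1, 3.2]{SS2} and the proof of the former, a Hermitian element $a$ commuting with $\mathcal J$ lies in $\mathcal R_\mu$ if and only if
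\begin{equation}
 a+(2\gamma)^{-1}(\mathcal J-\mu\Unit)^2(a-\Unit)^2\ge0.
\end{equation}
So Corollary~\ref{corollary:order} gives an algebraic characterization of $\mathcal R_\mu$ for every signature, including that of the hyperbolic disc. In contrast to the result for $\CC\PP^n$ in \cite{SS2}, the certificate uses elements of $\W$ that need not be invariant.

\subsection{Lattice Field Theories}

\begin{example}
Let $U$ be a real polynomial on $\RR^d$ of degree $2n\ge4$ with positive definite leading form, and let $h\coloneqq\sum_jp_{0,j}^2+U(q_0)$. Give the positions weight $1/(n+1)$ and the momenta weight $n/(n+1)$. Then $h$ is elliptic of weight $m=2n/(n+1)$. With $\eta=(n-1)/(n+1)$, every real polynomial $v$ of degree at most $n+1$ in the positions is an admissible interaction.

This covers the anharmonic crystals with quadratic coupling of finite range. In particular it covers the Hamiltonian lattice $\phi^4$ theory
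\begin{equation}
 \sum\nolimits_x\big(p_x^2+\mu q_x^2+\lambda q_x^4\big)+\sum\nolimits_{|x-y|=1}(q_x-q_y)^2
\end{equation}
for all $\lambda>0$ and $\mu\in\RR$, in every dimension and at every temperature. Critical points are included. Where several phases coexist, the bounds of Corollary~\ref{corollary:bootstrap} converge to the extreme values of the observable over all translation invariant phases.
\end{example}

\begin{example}
Let $d=1$, let both weights be $1/2$, and write $N$ for the number operator. Then $h\coloneqq\lambda N(N-\Unit)-\mu N$ with $\lambda>0$ is elliptic of weight $2$, and every Hermitian $v$ of degree at most $3$ is admissible. This covers the Bose--Hubbard model with arbitrary hopping of finite range and without any cutoff on the occupation numbers.
\end{example}

\subsection{The Role of Ellipticity}

The assumption on $h$ cannot be replaced by positivity, as an Aharonov--Bohm flux shows.

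\begin{example}
Let $\nu=0$, $d=2$, $v=0$, and $T=0$. The angular momentum $L\coloneqq q_1p_2-q_2p_1$ has integer spectrum in the Schr\"odinger representation, so $h\coloneqq L(L-\Unit)$ is positive.

The Weyl algebra also acts on the compactly supported smooth functions on the double cover of $\RR^2\setminus\{0\}$. In polar coordinates, take a unit vector of the form $\psi=f(r)\E^{\I\vartheta/2}$, and let $\omega$ be its vector functional. Then $L\psi=\psi/2$. Since $h=(L-\frac12\Unit)^2-\frac14\Unit$, we have
\begin{equation}
 \dupr{\omega}{[h,y]}=0\qquad\text{and}\qquad\dupr{\omega}{b^*[h,b]}=\big\|(L-\tfrac12\Unit)b\psi\big\|^2\ge0
\end{equation}
for all $b,y\in\W$. So $\omega$ satisfies all conditions of Definition~\ref{definition:cone}. But $\dupr{\omega}{h}=-1/4$, so $\omega$ is not a state.
\end{example}

Between this example and Theorem~\ref{theorem:main} lie Hamiltonians with discrete spectrum whose potential has flat directions, such as those of Yang--Mills matrix quantum mechanics. Whether their algebraic equilibrium states are positive is not decided by our method, because Lemma~\ref{lemma:manygenerators} depends on ellipticity.

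\end{document}
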